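# Solution to 2+1 Gravity in Dreibein Formalism with Changing Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction of 2+1 gravity to holonomies is extended to spacetimes whose spatial topology changes. Two closed universes are joined by a solution of the dreibein equations exactly when they share the Euler characteristic and two further charges, which we compute from their holonomies. For expanding universes of negative Euler characteristic, the solution can be chosen nondegenerate off a finite graph and free of closed causal curves.

## 1. Dreibein Formalism on a Cobordism

Unruh and Newbury [1], following Witten [2], reduced the dreibein equations on $\Sigma\times\mathbb R$ to their constants of motion, the Poincaré holonomies. Mess [3] classified the corresponding nondegenerate spacetimes and proved that a compact one with spacelike boundary is a product. The equations still make sense where the dreibein degenerates, however, and then the topology of space can change [4,5].

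Amano and Higuchi [6] showed that the initial and final Euler characteristics must agree. They realised every allowed combination of surfaces of genus at least two, using holonomies that all cover one genus two surface. Carlip and Cosgrove [7] computed an amplitude for such a process. The Euler rule is the restriction given in the recent review [8]. It does not say which initial data can become which final data, or whether they can do so causally. We answer the first question completely (Theorems 1 and 2). We answer the second for expanding universes of negative Euler characteristic (Theorem 3).

The fields are an oriented, time-oriented Lorentz bundle $V$ of rank three, a connection $\omega$, and a $V$-valued one-form $e$. With zero cosmological constant they obey
$$R(\omega)=0,\qquad De=0. \tag{1}$$
As in [1], on a simply connected patch we may set $\omega=0$ and $e=d\rho$. On overlaps $\rho'=W\rho+\pi$, where $(W,\pi)$ is a constant element of
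$$G=G_0\ltimes\mathbb R^{2,1},\qquad G_0=SO_0(2,1).$$
A solution is thus a flat affine bundle $E$, with linear part $V$, together with an arbitrary smooth section $\rho$.

A *universe* is a closed oriented surface, possibly disconnected, with a solution of (1) for which $e$ is injective with spacelike image. We orient it by the future normal. A *history* from $\Sigma_-$ to $\Sigma_+$ is a smooth solution on some compact oriented three-manifold $M$ with $\partial M=\Sigma_+\sqcup(-\Sigma_-)$ that restricts to the given data. If there is one, we call the universes *joined*.

The holonomy of a universe carries its fundamental class to a class $[\Sigma]\in H_2(G)$. Here $G$ is discrete and homology has integer coefficients.

**Lemma 1.** *Two universes are joined if and only if $[\Sigma_-]=[\Sigma_+]$.*

*Proof.* Oriented bordism and homology coincide in dimension two. So the classes agree exactly when $E$ extends as a flat bundle over some $M$. Its fibres are affine spaces, so $\rho$ then extends too. ∎

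Lemma 1 is formal, and the work lies in evaluating the class. Let $\mathbb D=\mathbb R[\epsilon]$ with $\epsilon^2=0$. Identifying Minkowski space with $\mathfrak{sl}_2(\mathbb R)$, the map $(W,\pi)\mapsto(1+\epsilon\pi)W$ gives $G=SL_2(\mathbb D)/\{\pm1\}$ (see [9]).

We need two abelian groups.

- $K_2(\mathbb R)$ is generated by symbols $\{a,b\}$, with $a,b\in\mathbb R^*$. They are bimultiplicative and obey $\{a,1-a\}=0$. The group is $\mathbb Z/2\oplus K^+$, where $K^+$ is a rational vector space containing all symbols of positive numbers [10].
- $\Omega$ is the real vector space of Kähler differentials of $\mathbb R$ over $\mathbb Q$. It is generated by elements $\delta a$, where $\delta$ is additive and obeys the Leibniz rule. Real numbers are algebraically independent exactly when their differentials are linearly independent.

Symbols of units of $\mathbb D$ obey the same relations and are skew. Van der Kallen's theorem [11] gives $K_2(\mathbb D)=K_2(\mathbb R)\oplus\Omega$, with
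$$\{a(1+\epsilon m),\,b(1+\epsilon u)\}=\Big(\{a,b\},\ m\frac{\delta b}{b}-u\frac{\delta a}{a}\Big). \tag{2}$$

Let $\mathrm{eu}:H_2(G)\to\mathbb Z$ be the Euler number of a spacelike plane subbundle of $V$. For a universe, $e(T\Sigma)$ is such a subbundle, so $\mathrm{eu}[\Sigma]=\chi(\Sigma)$. This is the rule of [6]. Put $P=\mathrm{diag}(-1,1)$, and for $Z\in\mathbb D$ put
$$a(Z)=\pm\,\mathrm{diag}\big(\exp(Z/2),\exp(-Z/2)\big).$$
This is a boost combined with a translation along its axis. Appendix A deduces the following from known results on linear groups.

**Lemma 2.** *There is a homomorphism $q:H_2(G)\to K^+\oplus\Omega$ with these properties.*

(a) *The pair $(\mathrm{eu},q)$ is injective.*

(b) *Conjugation by $P$ does not change $q$.*

(c) *A torus with holonomies $a(L),a(S)$ on an oriented basis has $q=\{\exp L,\exp S\}$. A torus whose holonomies are translations has $q=0$.*

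## 2. Charges from Geometry

We use the classification in [3]. No component of a universe is a sphere.

A torus is either static, with translations as holonomies, or up to time reversal its development is a quotient of the wedge $z^0>|z^1|$ in Minkowski space. In the second case the holonomies are $a(L),a(S)$, and we assign the torus the pair $(L,S)$. A static torus is assigned nothing.

In genus $g\ge2$ the Lorentz holonomy is that of a hyperbolic metric. Every translation part occurs, for exactly one expanding and one contracting maximal globally hyperbolic spacetime. A homomorphism into $SL_2(\mathbb D)/\{\pm1\}$ is the first-order jet of a curve of Lorentz holonomies. The phase space is therefore the tangent bundle of Teichmüller space.

Choose a pants decomposition. The jets of its Fenchel–Nielsen lengths and twists give $3g-3$ pairs
$$L_i=\ell_i+\epsilon m_i,\qquad S_i=s_i+\epsilon u_i,\qquad \ell_i>0,$$
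and these are global coordinates. We measure twists from a configuration in which the seams of adjacent pants meet end to end. Their sign is fixed in the proof below.

Collect the pairs from all components, and put $x_i=\exp\ell_i$ and $y_i=\exp s_i$. Define
$$\kappa=\sum_i\{x_i,y_i\}\in K^+,\qquad \theta=\sum_i\Big(m_i\frac{\delta y_i}{y_i}-u_i\frac{\delta x_i}{x_i}\Big)\in\Omega. \tag{3}$$

**Theorem 1.** *The charges $\kappa$ and $\theta$ do not depend on the choices made. Two universes are joined if and only if they have the same $\chi$, $\kappa$ and $\theta$.*

*Proof.* By (2) and Lemmas 1 and 2(a), it suffices to show that
$$q[\Sigma]=\sum_i\{\exp L_i,\exp S_i\}. \tag{4}$$
For tori this is Lemma 2(c). Take a component of higher genus, with holonomy $h$.

I) Suppose all $S_i=0$. Each hyperbolic pair of pants has a reflection fixing its seams. These reflections agree on the cuffs and define an orientation-reversing involution $\iota$ of $\Sigma$, for every choice of the lengths.

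Put the base point on a seam, and develop that seam onto the imaginary axis of the upper half-plane. Then $h\circ\iota_*=PhP^{-1}$ for all lengths, and hence also for jets of lengths. Since $\iota$ reverses the fundamental class, Lemma 2(b) gives $q[\Sigma]=-q[\Sigma]$. The target of $q$ has no torsion, so $q[\Sigma]=0$.

II) To introduce the twist $S_i$, cut $E$ along the $i$th curve, whose holonomy is $a(L_i)$, and reglue by the commuting element $a(S_i)$. This inserts an annulus into the classifying map $\Sigma\to BG$. The two ends of the annulus map to the same loop, so $[\Sigma]$ changes by the class of the torus obtained by identifying them.

We choose the sign of the twist so that this oriented torus has holonomies $a(L_i),a(S_i)$. Lemma 2(c), applied to each curve in turn, gives (4). ∎

The $K_2$ invariant of a surface group representation appears in Fock and Goncharov [12]. The reflection argument is modelled on Wolpert's derivation of the Weil–Petersson form [13]. Yuan [14] has used twisting to obtain a formula of the shape (4), up to 2-torsion, for the tautological $SL_2$ representation over a complex function field. What we need here is the exact formula over $\mathbb D$, which includes the translations, together with completeness of the invariants.

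For example, take a genus two universe with $x_1,y_1$ algebraically independent and $s_2=s_3=0$. The map $\{a,b\}\mapsto(\delta a/a)\wedge(\delta b/b)$ shows that $\kappa\ne0$. No history, on any manifold, takes it to an untwisted universe.

## 3. Identifications of the Phase Space

Unruh and Newbury asked about the identifications that relabellings of the surface impose on phase space. Histories impose many more. Let $\Sigma$ and $\Sigma'$ be nonempty surfaces without sphere or torus components, with the same Euler characteristic $\chi$. Their phase spaces $\mathcal P$ and $\mathcal P'$ both have $n=\frac32|\chi|$ coordinate pairs $(L_i,S_i)$. We give them Lebesgue measure.

**Theorem 2.**

(a) *Every point of $\mathcal P$ is joined to some point of $\mathcal P'$.*

(b) *The points of $\mathcal P'$ joined to a given point of $\mathcal P$ have measure zero. They form a countable set if the $2n$ numbers $x_i,y_i$ of the given point are algebraically independent.*

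(c) *A measurable real function on $\mathcal P$ that takes equal values at joined points is constant almost everywhere.*

Thus every universe of this kind can change into every allowed topology, yet almost every pair that passes the Euler rule is forbidden. Part (c) shows that no measurable real function can express the missing rules.

*Proof.* (a) Give the two universes the same coordinates.

(b) First let the $x_i,y_i$ be algebraically independent. Equality of $\kappa$ implies
$$\sum_i\frac{\delta x_i}{x_i}\wedge\frac{\delta y_i}{y_i}=\sum_i\frac{\delta x'_i}{x'_i}\wedge\frac{\delta y'_i}{y'_i}\quad\text{in }\Lambda^2_{\mathbb R}\Omega .$$
The $n$th exterior power of the left side is nonzero. So the $2n$ primed differentials are independent and span the same space as the unprimed ones. Every $x'_i$ and $y'_i$ is then algebraic over the countable field $\mathbb Q(x,y)$. For each of these countably many choices, $\theta$ determines all the $m'_i$ and $u'_i$.

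Now take any point of $\mathcal P$. The points of $\mathcal P'$ with algebraically dependent $x'_i,y'_i$ form a null set. If the given point is joined to a point outside this set, the first case applied to that point shows that it has only countably many partners.

(c) We may assume the function $F$ is bounded. Extend it almost everywhere to $\mathbb R^{4n}$ by invariance under each sign change $(L_i,S_i)\mapsto(-L_i,-S_i)$. These changes preserve (4).

The symbol $\{\exp L,\exp S\}$ is skew and $\mathbb Q$-bilinear in $L$ and $S$. Hence (4) is invariant under $Sp(2n,\mathbb Q)$ acting on $(L,S)\in\mathbb D^{2n}$.

For $B=\exp L_1$ we have $\{-B,1+B\}=0$. Also $\{-1,1+B\}=0$, because $1+B$ is a square. So $\{B,1+B\}=0$, and (4) is invariant under the shears
$$S_1\mapsto S_1+c\,f(L_1),\qquad f(L)=\log(1+\exp L),\qquad c\in\mathbb Q .$$

All these maps preserve measure, and their action on $F$ is weakly continuous in the parameters. By density, $F$ is invariant almost everywhere under $Sp(2n,\mathbb R)$ and under shears with real $c$.

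Let $U$ be the set where the vectors $(\ell,s)$ and $(m,u)$ are linearly independent. It is open, connected and of full measure. By Witt's theorem, the symplectic orbits in $U$ are the level hypersurfaces of
$$w=\sum_i(\ell_iu_i-s_im_i).$$
The shear changes $w$ at the rate $m_1\big(\ell_1f'(\ell_1)-f(\ell_1)\big)$. The bracket is at most $-\log2$, and every orbit contains points with $m_1\ne0$.

The symplectic generators and the conjugates of the shear generator therefore span every tangent space of $U$. They all annihilate $F$ as a distribution, so $F$ is constant. ∎

## 4. Realisation as Causal Geometries

The dreibein supplied by Lemma 1 may vanish on open sets or reverse its orientation. Nothing so far excludes closed timelike curves either. We now remove these defects.

Call a universe *expanding* if the development of each component is future complete and not static. Call a continuous curve *future causal* if its image under $\rho$ is locally a future-directed causal curve in Minkowski space. This definition also applies where $e$ degenerates.

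**Theorem 3.** *Two expanding universes with $\chi<0$ have the same $\chi,\kappa,\theta$ if and only if there is a history $N$, from a Cauchy surface of the first development to one of the second, with the following properties.*

(a) *We have $\det e>0$ outside a finite graph $\Gamma$ in the interior of $N$. Along each edge, $\rho$ is a finite cyclic cover of Minkowski space branched over a straight segment.*

(b) *There is a continuous function $t:N\to[t_0,t_1]$, equal to $t_0$ and $t_1$ on the two boundaries, that increases strictly along every future causal curve.*

*The two Cauchy surfaces can be taken later than any prescribed ones.*

Torus components are allowed. Attaching the past of the first universe and the future of the second gives a spacetime with no closed causal curve.

*Proof.* Necessity follows from Theorem 1. For sufficiency, take $M$ and $E$ from that theorem. We first build a geometry for the Lorentz holonomies and then restore the translations. Write $I^+$ for the open future cone and $\tau$ for proper time from its apex.

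**I) A timelike section.** To each boundary component we associate an affine manifold $C$, diffeomorphic to that component times $(0,\infty)$. It carries a locally affine, future timelike section $X$ of $V$.

- In genus at least two, $C$ is $I^+$ modulo the Lorentz holonomy, and $X$ is the position vector.
- For a torus, $C$ is the expanding spacetime itself. We split its position vector as $X+o$, with $X=(z^0,z^1,0)$ and $o=(0,0,z^2)$. Here $o$ is a section of $E$.

Cut each $C$ along a polyhedral surface isotopic to a level of $\tau(X)$. For a torus, choose it with no face parallel to the $z^2$ axis. Attach the past parts of the initial models and the future parts of the final models to $M$. Call these parts *cone ends* or *torus ends*, and call the result $\hat M$.

Triangulate $\hat M$ by simplices that are affine in the ends, with $\partial M$ a full subcomplex. Choose generic future timelike values of $X$ at the interior vertices of $M$, and extend affinely over each simplex. Then $X$ is future timelike everywhere, and
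$$t=\tau(X):\hat M\to(0,\infty)$$
is proper.

On each tetrahedron outside the torus ends, $X$ is injective. Call such a tetrahedron *positive* or *negative* according to whether $X$ preserves orientation. All the negative ones lie in $M$.

**II) An area balance.** Let $\alpha$ be the pullback to $I^+$ of the area form of the unit hyperboloid under radial projection. It is closed and Lorentz invariant. Let $a_\pm(c)$ be the total unsigned $\alpha$-area of the slices $t=c$ of the positive, respectively negative, tetrahedra.

On the torus ends $X^*\alpha=0$. On a late level set, Gauss–Bonnet gives $\int X^*\alpha=A:=2\pi|\chi|$. If $\phi$ is smooth with compact support in $(0,\infty)$ and $\Phi(c)=\int_0^c\phi$, Stokes' theorem gives
$$\int\phi\,(a_+-a_-)\,dc=\int_{\hat M}d\big(\Phi(t)\,X^*\alpha\big)=A\int\phi\,dc .$$
The functions $a_\pm$ are continuous (Appendix B), so
$$a_+(c)-a_-(c)=A>0\quad\text{for every }c. \tag{5}$$

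**III) Cancellation of the negative tetrahedra.** Fix a compact interval $J\subset(0,\infty)$ containing $t(M)$ in its interior. By (5) and Lemma 3 of Appendix B, the negative tetrahedra can be divided into finitely many compact piecewise linear three-manifolds $B_j$ with the following property. There are pairwise disjoint copies $B_j'$, inside the interiors of positive tetrahedra, and elements $W_j\in G_0$ such that
$$X(B'_j)=W_jX(B_j)$$
in local flat frames.

For each $j$ in turn, remove the interiors of $B_j$ and $B'_j$ and identify their boundaries by this correspondence. Glue $E$ by the constant element $W_j$.

Each step produces a manifold. Indeed, the $B_j'$ are disjoint from each other and from all negative tetrahedra. Each class of identified points therefore contains exactly one point outside $\bigcup_i\partial B_i'$. So at its turn the pair $B_j,B_j'$ is still a pair of disjoint embedded submanifolds. The correspondence $B_j\to B'_j$ reverses orientation, so the new manifold is oriented.

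The bundle remains flat, and $X$ and $t$ remain continuous. After subdividing, we have a triangulated manifold in which every tetrahedron outside the torus ends is positive. Nothing has changed outside $t^{-1}(J)$. Choose $t_0<\min J$ and $t_1>\max J$, and let $N$ be the part where $t_0\le t\le t_1$.

**IV) Restoring the translations.** We use a scaling argument like that of [3, Proposition 3]. Extend $o$ from the torus ends to a Lipschitz section of $E$ over $N$. Take it piecewise affine near $t^{-1}(J)$ and smooth near $\partial N$. Subdivide so that it is affine on the tetrahedra meeting $t^{-1}(J)$, and set
$$\rho=o+\lambda X .$$

On each positive tetrahedron, $o$ is a Lipschitz function of the coordinate $X$, with a constant independent of $\lambda$. For large $\lambda$, therefore, $\rho$ is injective and orientation preserving on each of these tetrahedra. It is also a local homeomorphism on the cone ends outside $t^{-1}(J)$. On a torus end, $\rho$ is the position vector with $(z^0,z^1)$ stretched by $\lambda$, which again describes the original spacetime.

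Near the boundary of a cone end, $\rho/\lambda\to X$ smoothly as $\lambda\to\infty$. That boundary is thus spacelike and strictly convex towards the future, and it has the prescribed holonomy. By [3] it is a Cauchy surface of the prescribed expanding spacetime.

If $\rho_0$ describes any other Cauchy surface, then $\rho-\rho_0$ is future timelike for large $\lambda$. So the boundaries can be taken as late as we wish.

**V) The time function.** Let $p'$ be close to $p$, so that both lie in one closed tetrahedron. Suppose $v=\rho(p')-\rho(p)$ is nonzero and future causal. In a torus end, $\lambda t=\sqrt{(z^0)^2-(z^1)^2}$ in the coordinates $\rho$, so $t(p')>t(p)$.

Otherwise put $\Delta=X(p')-X(p)$, and use Euclidean norms in finitely many flat frames covering $N$. By compactness there are constants $c_1,c_2>0$, independent of $\lambda$ and $p$, such that
$$|v-\lambda\Delta|\le c_1|\Delta|,\qquad -X(p)\cdot v\ge c_2|v| .$$
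For large $\lambda$ these give $-X(p)\cdot\Delta\ge\frac12c_2|\Delta|$, with $\Delta\neq0$. Hence
$$t(p')^2-t(p)^2=-2X(p)\cdot\Delta-\Delta\cdot\Delta\ge c_2|\Delta|-|\Delta|^2>0$$
when $p'$ is close enough to $p$.

Along a future causal curve, then, $t$ is continuous and increases strictly just to the right of every parameter value. It is therefore strictly increasing, which proves (b).

**VI) Smoothness.** Adjacent tetrahedra have the same orientation, so $\rho$ is a local homeomorphism across faces. Around an edge, the tetrahedra wind $k\ge1$ times about its image. Let $\Gamma$ be the union of the closed edges with $k\ge2$. It is a finite graph in $t^{-1}(J)$.

At a vertex outside $\Gamma$, the link covers the sphere of directions without branching, and so maps homeomorphically onto it. Thus $\rho$ provides charts everywhere off $\Gamma$.

Along an edge of $\Gamma$, choose affine coordinates $(\zeta,\xi)\in\mathbb C\times\mathbb R$ on the target, with the edge on $\zeta=0$. Use $(\zeta^{1/k},\xi)$ as a chart on $N$.

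Near a vertex $p$ of $\Gamma$, dilations about $\rho(p)$ lift to a flow that is smooth in all these charts. A punctured neighbourhood is then a smooth product of a two-sphere and a radial interval. On it
$$\rho=\rho(p)+r\,b(\nu),$$
where $r=|\rho-\rho(p)|$ and $b:S^2\to S^2$ is smooth. Introduce a coordinate $y\in\mathbb R^3$ by $\nu=y/|y|$ and $r=\exp(-1/|y|)$. Then $\rho$ is smooth at $y=0$, with all derivatives zero there.

These charts make $N$ a smooth manifold. In flat frames, $\omega=0$ and $e=d\rho$ form a smooth solution of (1) with property (a). ∎

When the topology changes, the graph cannot be replaced by finitely many points. To see this, let $p$ be an isolated interior zero of $\det e$. Near $p$ the fibre $\rho^{-1}(\rho(p))$ is countable, so some small sphere about $p$ misses it. Hence $\rho$ maps a connected neighbourhood of $p$ properly to a small ball about $\rho(p)$.

After removing the fibre, this map is a connected covering of a punctured three-ball, and so is bijective. A second point in the fibre would contradict that injectivity. Thus $\rho$ is a local homeomorphism at $p$. If all zeros were of this kind, the history would carry a nondegenerate flat structure, and Mess's theorem would make it a product.

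The splitting of a genus two surface into two tori suggested in [1] changes $\chi$. It needs the conical holonomy present in that example and is not a history in our sense. By contrast, Theorems 2 and 3 show that every expanding genus three universe can split causally into two genus two universes.

We have not prescribed the interpolating manifold or computed quantum amplitudes. Theorem 3 also leaves open the causal question when $\chi=0$, when static tori are present, or when expanding and contracting components occur together. Theorem 1 holds in all of these cases.

## Appendix A

We prove Lemma 2. Put $H=H_2(SL_2(\mathbb D))$. A unit $a$ acts on $H$ through conjugation by $\mathrm{diag}(a,1)$. Squares act trivially, since $\mathrm{diag}(a^2,1)$ is a scalar times an element of $SL_2(\mathbb D)$. Let $\mathcal I\subset\mathbb Z[\mathbb D^*]$ be the augmentation ideal, with generators $[a]=\langle a\rangle-1$.

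We use two theorems that hold for local rings with infinite residue field, and so for $\mathbb D$.

- The module $H$ is the quotient of $\mathcal I\otimes_{\mathbb Z[\mathbb D^*]}\mathcal I$ by the relations $[a]\otimes[1-a]=0$ [15, Theorem 5.27].
- Stabilisation $H_2(GL_2(\mathbb D))\to H_2(GL(\mathbb D))$ is an isomorphism [16].

**A)** The subgroup $\mathcal IH$ is generated by the elements $[c]\cdot([a]\otimes[b])$. These are symmetric in $a,b,c$, because the tensor product is over the group ring. They depend on $c$ only modulo squares and vanish when $c$ is a square. The same therefore holds for $a$ and $b$. Every unit is plus or minus a square, so $\mathcal IH$ is cyclic.

Fuchsian surface groups lift to $SL_2(\mathbb R)$, so $\mathrm{eu}$ is nonzero on $H$. The unit $-1$ acts as $P$ and reverses its sign. Hence $\mathrm{eu}$ is nonzero on the cyclic group $\mathcal IH$, and so is injective there.

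**B)** The groups $GL_2(\mathbb D)$ and $GL(\mathbb D)$ are split extensions of $\mathbb D^*$ by the perfect groups $SL_2(\mathbb D)$ and $SL(\mathbb D)$. Comparing the two Hochschild–Serre spectral sequences, the stability theorem gives
$$H/\mathcal IH\cong H_2(SL(\mathbb D))=K_2(\mathbb D)=\mathbb Z/2\oplus K^+\oplus\Omega .$$
Define $q$ on $H$ to be twice the projection to $K^+\oplus\Omega$.

The $\mathbb Z/2$ component is the second Stiefel–Whitney number of the flat real plane bundle. Indeed, that number kills the divisible summand and is nonzero for a Fuchsian group of genus two. It equals $\mathrm{eu}/2$ modulo 2. Together with A), this shows that $(\mathrm{eu},q)$ is injective on $H$.

**C)** Since $SL_2(\mathbb D)$ is perfect, its central quotient $G$ has an exact sequence
$$0\to H\to H_2(G)\to\mathbb Z/2 .$$
The last map is the obstruction to lifting, which is $\mathrm{eu}$ modulo 2. Extend $q$ by $q(z)=\frac12q(2z)$. A class with $\mathrm{eu}=0$ lies in $H$, which proves (a). Property (b) holds because $q$ kills $\mathcal IH$.

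**D)** Commuting diagonal matrices with entries $a_i$ and $b_i$ define the class $\sum_i\{a_i,b_i\}$ in $K_2$ [17, Lemma 8.3]. We use this to fix the sign of the identification with $H_2$. For $a(L),a(S)$ it gives
$$q=4\{\exp(L/2),\exp(S/2)\}=\{\exp L,\exp S\}.$$

The class of a pair of translations is additive in each of them, so the automorphism $\epsilon\mapsto2\epsilon$ multiplies it by 4. By (2), this automorphism acts as 1 on $K^+$ and as 2 on $\Omega$. Both components of $q$ must vanish, which proves (c). ∎

## Appendix B

Identify $I^+$ with $\mathbb H^2\times(0,\infty)$ by radial projection and $\tau$, and give it the product metric. The Lorentz group acts on the first factor. In a disjoint union of tetrahedra, each is regarded as lying in its own copy of $I^+$. Write $a_B(c)$ for the hyperbolic area of the slice $\tau=c$ of a set $B$.

The function $a_B$ is upper semicontinuous for compact $B$ and lower semicontinuous for open $B$. A plane meets each hyperboloid in zero area. So $a_B$ is continuous when $B$ is a tetrahedron.

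**Lemma 3.** *Let $Z$ be a finite disjoint union of closed tetrahedra, and $Y$ a finite disjoint union of open tetrahedra, all with closures in $I^+$. Let $J\subset(0,\infty)$ be a compact interval containing $\tau(Z)$ in its interior. Suppose $a_Y\ge a_Z+A$ on $J$, where $A>0$.*

*Then $Z$ is a union of finitely many compact piecewise linear three-manifolds $B_j$ with disjoint interiors, each in one tetrahedron, which Lorentz transformations carry to pairwise disjoint subsets of $Y$.*

*Proof.* Let $F_r$ be the closed $r$-neighbourhood of all the faces. The upper semicontinuous functions $a_{F_r}$ decrease to zero as $r\to0$. By Dini's theorem we can fix $r$ with $a_{F_r}<A/4$ on $J$.

In the upper half-plane, let $R_\beta=[0,\beta]\times[1,\exp\beta]$. Its images under the isometries
$$\zeta\mapsto\exp(k\beta)(\zeta+j\beta),\qquad j,k\in\mathbb Z,$$
tile $\mathbb H^2$. Its area is $|R_\beta|=\beta(1-\exp(-\beta))$ and its diameter is at most $2\beta$. If $\beta'>\beta$, an isometry moves $R_\beta$ into the interior of $R_{\beta'}$.

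Choose small $\beta<\beta'$ and $\eta>0$ so that a prism of base $R_{\beta'}$ and height $\eta$ has diameter less than $r$, and the $\eta$-neighbourhood of $\tau(Z)$ lies in $J$. Taking $\beta$ small and $\beta'/\beta$ close to 1, we can also arrange that
$$\frac{a_Z(c)+A/4}{|R_\beta|}+1\le\frac{a_Y(c)-A/4}{|R_{\beta'}|}\qquad(c\in J). \tag{6}$$

For each tetrahedron of $Z$, cut the columns over the $\beta$-tiles into closed prisms of height at most $\eta$. Keep those that meet the tetrahedron. Only finitely many columns matter, and we choose the cuts so that no level is used in two columns.

The kept prisms lie in $Z\cup F_r$, and at any level at most one column contributes two of them. So the number meeting level $c$ is at most the left side of (6).

Call a $\beta'$-tile $R'$, in the copy of $I^+$ belonging to a tetrahedron of $Y$, *available at $c$* if $R'\times[c,c+\eta]$ lies in that tetrahedron. Every tile that meets the slice of $Y\setminus F_r$ at level $c$ is available. So the number of available tiles is at least the right side of (6).

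Now place the prisms in order of their bottom levels. When a prism with bottom level $c$ is reached, every earlier prism either meets level $c$ or lies strictly below it. By (6), some available tile is used by none of those meeting level $c$. Move the prism over the interior of that tile by a Lorentz transformation. The placed prisms are pairwise disjoint compact subsets of $Y$.

Enlarge the prisms slightly to open sets $O_j$ whose images are still disjoint and inside $Y$. Triangulate $Z$ so finely that the closed star of each vertex lies in some $O_j$, and assign the vertex to one such $j$.

Let $B_j$ be the union of the barycentric dual cells of the vertices assigned to $j$. It is a derived neighbourhood of a full subcomplex, and hence a piecewise linear three-manifold [18, Chapter 3]. These sets cover $Z$, have disjoint interiors, and satisfy $B_j\subset O_j$. ∎
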